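# Optimal stopping is harder than integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of computing the value of an optimal stopping problem by simulation. A single expectation can be computed to accuracy $\varepsilon$ at cost $O(\varepsilon^{-2})$, and much work on dual and multilevel methods aims at the same rate for early exercise problems. We prove that the worst-case exponent equals two if and only if the number of exercise dates is $o(\log(1/\varepsilon))$. With $O(\log(1/\varepsilon))$ dates, every randomized algorithm, nested or not, needs $\varepsilon^{-2-c}$ evaluations of the payoff, where $c>0$ is absolute. The same obstruction appears for Bermudan options on one Brownian motion and for American options with smooth data. We also show that the Longstaff–Schwartz algorithm can need exponentially many paths in the number of dates, even when its basis represents all continuation values exactly.

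## 1. Introduction

Let $X_0,\dots,X_T$ be a Markov chain started at a fixed point, and let $G_0,\dots,G_T$ be measurable functions with values in $[0,1]$. We are interested in the cost of approximating

$$Y^*=\sup_{\tau\le T}\mathrm E[G_\tau(X_\tau)],\tag{1.1}$$

where the supremum runs over stopping times. If exercise is possible at $T$ only, plain Monte Carlo reaches accuracy $\varepsilon$ with $O(\varepsilon^{-2})$ paths in any dimension, and this order is optimal [Bakhvalov (1959)]. It is natural to ask whether early exercise makes the problem intrinsically more expensive.

Primal methods estimate continuation values by regression [Longstaff and Schwartz (2001), Tsitsiklis and Van Roy (2001)]. Dual methods, which go back to Rogers (2002) and Haugh and Kogan (2004), construct a martingale. They do so either by nested simulation [Andersen and Broadie (2004)] or by optimization over a parametric class [Belomestny (2013)]. The last paper was motivated by the cost of nesting and by the deterioration of earlier methods as the number of dates grows. It obtains errors below the usual Monte Carlo order when the class approximates an optimal martingale well. Multilevel versions of both approaches were developed by Belomestny, Schoenmakers and Dickmann (2013) and Belomestny, Dickmann and Nagapetyan (2015). All these guarantees depend on the quality of a basis or of a given approximate solution.

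Without such input, less is known. Zhou et al. (2023) reach cost $O(\varepsilon^{-2})$ under a condition separating payoffs from continuation values. Their constant is exponential in $T$, and they raise the prospect of faster algorithms with the same rate. For nested expectations of fixed depth with Lipschitz integrands, Şen, Hu and Kuhn (2026) obtain $\varepsilon^{-2}$ times a power of $\log(1/\varepsilon)$ that grows with the depth. Chen and Goldberg (2018) obtain cost $\exp(O(\varepsilon^{-2}))T^{O(1/\varepsilon)}$. For semilinear heat equations with Lipschitz nonlinearity, every exponent above two is attainable with constants polynomial in the dimension [Hutzenthaler et al. (2020)].

Known lower bounds concern other questions. They treat particular regression schemes [Glasserman and Yu (2004)], control problems in which actions select different subtrees [Kearns, Mansour and Ng (2002)], or relative error without bounds on the rewards [AmaniHamedani et al. (2026)]. We know of no published bound, valid for all algorithms, that separates the exponent of (1.1) from that of integration.

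This paper makes three contributions. First, we bound the complexity of (1.1) from both sides, uniformly in the number of dates, and find the threshold at which the exponent two is lost. Second, we transfer the lower bound to diffusion models. Third, we show that the factors exponential in $T$ in the error bounds for the Longstaff–Schwartz algorithm [Egloff (2005), Zanger (2013)] cannot be removed.

Section 2 states the complexity results, and Section 3 constructs the hard problems. Section 4 treats regression methods, and Section 5 concludes. The proofs are in Section 6, with two elementary inequalities in the Appendix.

## 2. Main results

### 2.1. Complexity of optimal stopping

An algorithm may draw $X_{t+1}$ given $X_t=x$, and may evaluate $G_t(x)$, at any $(t,x)$. Each such call costs one unit. The algorithm may randomize, choose its calls adaptively, and perform arbitrary computations between them. Path-dependent problems are covered by storing the history in the state.

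Call an algorithm *$\varepsilon$-accurate* on a class of problems if its output satisfies

$$\mathrm P(|\widehat Y-Y^*|\le\varepsilon)\ge 3/4$$

for every problem in the class. Let $n(\varepsilon,T)$ be the infimum of the worst-case expected cost over algorithms that are $\varepsilon$-accurate for all problems (1.1). Appending dates with zero payoff shows that $n(\varepsilon,T)$ is nondecreasing in $T$. Throughout,

$$\ell=\log_2(1/\varepsilon),\qquad c_0=2^{-15}.$$

**Theorem 2.1.** *For $2\le T\le \ell/8$,*

$$2^{-11}\varepsilon^{-2}\Big(\frac{\ell}{2^{14}T}\Big)^{T-1}\le n(\varepsilon,T)\le 64\,\varepsilon^{-2}\Big(\frac{49\,\ell}{T}\Big)^{2(T-1)}.\tag{2.1}$$

*The lower bound holds even if the transition law is known, $G_0,\dots,G_{T-1}$ are known constants, and only evaluations of $G_T$ are counted.*

**Corollary 2.2.**

*(i) Let $T_\varepsilon\ge2$. Then $n(\varepsilon,T_\varepsilon)=\varepsilon^{-2-o(1)}$ as $\varepsilon\to0$ if and only if $T_\varepsilon=o(\log(1/\varepsilon))$.*

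*(ii) For all sufficiently small $\varepsilon$,*

$$n(\varepsilon,\lfloor c_0\ell\rfloor)\ge 2^{-13}\varepsilon^{-2-c_0}.$$

*In particular, no algorithm has cost $e^{o(T)}\varepsilon^{-\gamma}$ with $\gamma<2+c_0$.*

*Discussion.* The lower bound is the main result. It applies to primal, dual and multilevel methods alike, however their bases or martingales are chosen. Allowing an arbitrary polynomial, or even subexponential, factor in $T$ does not restore the Monte Carlo rate.

The mechanism is as follows. Suppose the difference between continuation value and payoff may be zero or may lie on any of $L$ dyadic scales. We arrange that every scale contributes equally to the value, while a sampling effort suited to one scale reveals little about the others. One date then multiplies the cost by a factor of order $L$, beyond the usual quadratic scaling, and uses about $L$ binary digits of accuracy. We prove that these factors multiply from date to date. A large fixed $L$ therefore changes the exponent.

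**Remark 2.3.** The upper bound in (2.1) comes from the multilevel method of Giles (2008) applied recursively. For fixed $T$ its order appears in Şen, Hu and Kuhn (2026). We track the dependence on $T$ to identify the threshold in Corollary 2.2. The constants, including $c_0$, have not been optimized.

### 2.2. Diffusion models

The obstruction needs neither a high-dimensional state nor irregular data. Either feature can be dispensed with.

**Theorem 2.4.** *In each of the following settings, for all sufficiently small $\varepsilon$, every $\varepsilon$-accurate algorithm needs at least $\varepsilon^{-2-c_0/2}$ payoff evaluations in worst-case expectation.*

*(i) The state is a one-dimensional Brownian motion. Exercise is allowed at suitable known dates $0=t_0<\dots<t_T\le1$ with $T\le\ell$. The payoffs are measurable with values in $[0,1]$.*

*(ii) Fix $s\in\mathbb N$. The state solves*

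$$dX^i_t=\sigma_i(t)\,dW^i_t,\qquad X_0=0,\qquad i=1,\dots,d,$$

*for a suitable $d=O(\ell^2)$ and suitable known smooth functions $\sigma_i$, whose derivatives of orders $0,\dots,s$ are bounded by one. Exercise is allowed at all $t\in[0,1]$. The payoff $G(t,x)$ is smooth and nonnegative, with $\sum_{|\alpha|\le s}\|\partial^\alpha G\|_\infty\le1$.*

In (ii), how small $\varepsilon$ must be depends on $s$. Since $d$ is polylogarithmic in $1/\varepsilon$, this obstacle problem admits no bound of the form $\operatorname{poly}(d)\,\varepsilon^{-2-o(1)}$, in contrast with semilinear heat equations. The volatilities in our construction vanish on some time intervals.

## 3. A family of hard stopping problems

Fix $b\ge2$, let $I_1,\dots,I_T$ be independent and uniform on $\{1,\dots,b\}$, and put $X_t=(I_1,\dots,I_t)$. The states are the nodes of a $b$-ary tree, and a node at date $t$ has *height* $T-t$. Each leaf carries a sign $\xi\in\{-1,1\}$ and pays $(1+\xi)/2$. These signs are the only unknown data.

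We generate the signs from hidden marks on the inner nodes. Fix an integer $L\ge1$. Define a probability measure $\pi$ and a function $h$ by

$$\pi(0)=\frac12,\qquad \pi(\pm2^{-j})=\frac1{4L},$$

$$h(\pm2^{-j})=2^{j-L},\qquad h(0)=-\frac1L\sum_{j=1}^L2^{j-L},$$

where $j=1,\dots,L$. Then

$$|h|\le1,\qquad \int h\,d\pi=0,\qquad \int\theta^+h(\theta)\,\pi(d\theta)=2^{-L-2}.\tag{3.1}$$

Set $(\pi_k,h_k)=(\pi,h)$ for $k\ge1$. Let $\pi_0$ be uniform on $\{-1,1\}$ and let $h_0(\xi)=\xi$.

The marks are generated from the root downwards. If a node of height $k\ge1$ has mark $\theta$, its children receive independent marks with law

$$(1+\theta h_{k-1})\,\pi_{k-1}.\tag{3.2}$$

The mark of a leaf is its sign. The marks serve only to define a probability distribution on payoff functions. Once drawn, the signs are fixed, and they determine an ordinary stopping problem.

Define recursively

$$v_0(\xi)=\frac{1+\xi}2,\qquad \mu_k=\int v_k\,d\pi_k,\qquad a_k=\int v_kh_k\,d\pi_k,\qquad v_{k+1}(\theta)=\mu_k+a_k\theta^+.\tag{3.3}$$

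By (3.1),

$$a_k=\tfrac12\,2^{-(L+2)k}.\tag{3.4}$$

Under (3.2), the mean of $v_k$ at a child is $\mu_k+\theta a_k$, and $v_{k+1}(\theta)=\max(\mu_k,\mu_k+\theta a_k)$. By induction, all $v_k$ and $\mu_k$ lie in $[0,1]$.

We let exercise at height $k+1$ pay the constant $\mu_k$. Write $V_u$ for the value of the resulting stopping problem at node $u$, and $V$ for its value at the root.

**Proposition 3.1.** *Let $2\le T\le\ell/8$, $b\ge16T^2\varepsilon^{-2}$ and*

$$L=\Big\lfloor\frac{\ell-4}{T-1}\Big\rfloor-2.$$

*Any algorithm that is $\varepsilon$-accurate for $V$ for all assignments of signs reads, for some assignment, at least*

$$2^{-11}\varepsilon^{-2}\Big(\frac{\ell}{2^{14}T}\Big)^{T-1}$$

*leaves in expectation.*

Several ingredients have precedents. Propagating hidden marks down a tree is the broadcast model of Evans et al. (2000). Priors that agree in their first moment but differ on a nonsmooth functional were used by Lepski, Nemirovski and Spokoiny (1999). Lee and Valiant (2021) bound the information gathered from many coins by reducing to procedures for one coin. The new step here is Proposition 6.1, an inequality across scales that reproduces itself at each level of the tree.

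## 4. Regression methods

Theorem 2.1 says that every method loses a power of $\varepsilon$. The Longstaff–Schwartz algorithm can lose much more.

The algorithm simulates $M$ paths and initializes their cash flows with the terminal payoffs. For $t=T-1,\dots,0$, it regresses the cash flows on the basis functions at $X_t$. On paths where $G_t(X_t)$ is at least the fitted value, it replaces the cash flow by $G_t(X_t)$. The fitted functions define a stopping rule.

Put $\lambda=13/12$ and $r_t=\lambda^{-t}/4$. Up to date $T-1$, let the chain live on $\{-1,0,1\}$, starting from the uniform distribution. State $-1$ is absorbing, and states $0$ and $1$ are interchanged at every step. For $t<T$, set

$$G_t(-1)=G_t(0)=\tfrac18,\qquad G_t(1)=\tfrac12-r_t.$$

From state $-1$ the terminal payoff is $1/2$. From states $0$ and $1$ it equals $1$ with probability $p=r_T/(r_T+1/2)$, and $1/2-r_T$ otherwise.

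The conditional mean of the terminal payoff is always $1/2$. Hence early exercise is never optimal, $Y^*=1/2$, and every continuation value is the constant $1/2$.

**Theorem 4.1.** *There is an absolute constant $c>0$ such that the following holds for all $T\ge2$ and $M\ge1$. With probability at least*

$$1-M(12/13)^T-6e^{-cM},$$

*the Longstaff–Schwartz rule computed with the basis $\{1,x\}$ has expected payoff at most $Y^*-1/7$.*

The approximation error is zero, yet increasing $M$ does not help until $M$ is exponentially large in $T$. All payoffs are positive, so restricting the regression to paths that are in the money changes nothing. The error grows by repeated extrapolation, a mechanism familiar from Baird (1995) in reinforcement learning.

**Remark 4.2.** The Tsitsiklis–Van Roy algorithm regresses $\max(G_{t+1},\widehat C_{t+1})$ instead, where $\widehat C_{t+1}$ is the previous fit. Both this maximum and the least-squares projection are nonexpansive in the empirical $L_2$ norm. On the event used to prove Theorem 4.1, all its fits are therefore within $r_T$ of $1/2$ in that norm. On this example one algorithm is exponentially accurate and the other fails.

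## 5. Conclusion

Early exercise changes the complexity exponent of Monte Carlo valuation, and it does so as soon as the number of dates is proportional to $\log(1/\varepsilon)$. A guarantee of order $\varepsilon^{-2}$ with subexponential dependence on the number of dates must therefore use additional structure. Examples are a good class of martingales or a separation between payoffs and continuation values.

We have not determined the optimal exponent for unrestricted $T$. The gap between the powers $T-1$ and $2(T-1)$ in (2.1) also remains, as does the case of smooth payoffs under uniformly elliptic dynamics.

## 6. Proofs of main results

### 6.1. Proof of Proposition 3.1

The proof has four parts. Part 1 shows that the value at a node is close to a known function of its mark. Part 2 computes the likelihood of the root mark under adaptive sampling. Part 3 bounds the information about this mark by induction on the height. Part 4 turns an accurate algorithm into a test between two root marks.

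*Part 1: Values.* Let $u$ have height $k$ and mark $\theta_u$. We claim that

$$\mathrm E\big[\,|V_u-v_k(\theta_u)|\ \big|\ \theta_u\big]\le\frac{k}{2\sqrt b}.\tag{6.1}$$

This is clear for $k=0$. At height $k+1$,

$$V_u=\max\Big(\mu_k,\ \frac1b\sum_{u'}V_{u'}\Big),$$

where $u'$ runs over the children of $u$. Replacing $V_{u'}$ by $v_k(\theta_{u'})$ costs at most $k/(2\sqrt b)$ in mean. Given $\theta_u$, the variables $v_k(\theta_{u'})$ are independent, lie in $[0,1]$ and have mean $\mu_k+\theta_ua_k$. Their average thus has standard deviation at most $1/(2\sqrt b)$. Since the maximum is 1-Lipschitz, (6.1) follows.

*Part 2: Likelihoods.* Consider any procedure that reads leaves adaptively, using private randomness independent of the tree. We may assume that it reads no leaf twice. Let $N$ be the number of leaves read. Let $\mathcal G_n$ be generated by the private randomness and the first $n\wedge N$ queries and answers, and let $\mathcal G$ be the final $\sigma$-algebra.

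Suppose the tree has height $k+1$. Write $\mathrm P_\theta$ for the law when the root has mark $\theta$, and $H_i$ for the value of $h_k$ at the mark of its $i$th child. Under $\mathrm P_0$ the $b$ subtrees are independent, with root marks distributed as $\pi_k$. By (3.2),

$$\frac{d\mathrm P_\theta}{d\mathrm P_0}=\prod_{i=1}^b(1+\theta H_i).$$

For fixed private randomness, a transcript imposes separate conditions on the separate subtrees. The subtrees therefore remain independent under $\mathrm P_0$ given $\mathcal G_n$. Put

$$m_{i,n}=\mathrm E_0[H_i\mid\mathcal G_n],\qquad S_n=\sum_i m_{i,n},\qquad Q_n=\sum_i m_{i,n}^2.$$

The likelihood ratio on $\mathcal G_n$ is then

$$R_n(\theta)=\prod_i(1+\theta m_{i,n}).\tag{6.2}$$

Each $m_{i,n}$ is a $\mathrm P_0$-martingale that starts at zero and is bounded by one in absolute value. A query changes only one of them, so

$$|S_n-S_{n-1}|\le2.\tag{6.3}$$

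We omit the index $n$ for final values. For $i\ne i'$, conditional independence gives $\mathrm E_0[m_im_{i'}]=\mathrm E_0[H_iH_{i'}]=0$. Hence

$$\mathrm E_0S^2=\mathrm E_0Q.\tag{6.4}$$

*Part 3: Information per leaf.* Set

$$J_k=\Big(\frac{80\cdot4^{-L}}{L}\Big)^k.$$

**Proposition 6.1.** *Let the root mark $\Theta$ of a tree of height $k$ have law $\pi_k$. Then every adaptive procedure satisfies*

$$\mathrm E\Big[\big(\mathrm E[h_k(\Theta)\mid\mathcal G]\big)^2\Big]\le J_k\,\mathrm EN.\tag{6.5}$$

*Proof.* For $k=0$ the left-hand side is the probability that the single leaf is read, so (6.5) holds. Assume (6.5) at height $k$, and consider a tree of height $k+1$.

Under $\mathrm P_0$, the queries in the $i$th subtree form an adaptive procedure for that subtree, if the other subtrees are counted as private randomness. The final $\sigma$-algebra of this procedure contains $\mathcal G$. By Jensen's inequality and the induction hypothesis, $\mathrm E_0m_i^2\le J_k\mathrm E_0N_i$, where $N_i$ counts those queries. Summing over $i$ gives

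$$\mathrm E_0Q\le J_k\,\mathrm E_0N.\tag{6.6}$$

Let $U=\sup_n(S_n^2+Q_n)$. Apply Doob's inequality to the vector martingale $(S_n,m_{1,n},\dots,m_{b,n})$. Together with (6.4) and (6.6), it gives

$$\mathrm E_0U\le8J_k\,\mathrm E_0N.\tag{6.7}$$

For $0<\delta\le1/2$, define

$$\Lambda_n(\delta)=\frac{R_n(\delta)+R_n(-\delta)}2,\qquad \Delta(\delta)=\mathrm E_0\frac{(\Lambda(\delta)-1)^2}{\Lambda(\delta)+1}.$$

We claim that

$$\Delta(\delta)\le5\,\mathrm E_0\min(1,\delta^4U^2).\tag{6.8}$$

Let $\tau$ be the first $n$ with $\delta^2(S_n^2+Q_n)>1$. Thus $\tau<\infty$ exactly when $\delta^2U>1$.

On $\{\tau=\infty\}$ we have $\delta|S|\le1$, and Lemma A.1 gives

$$1-\delta^2Q\le\Lambda(\delta)\le\cosh(\delta S)\le1+\delta^2S^2.$$

On this event the integrand of $\Delta(\delta)$ is at most $\delta^4U^2$.

On $\{\tau<\infty\}$, (6.3) gives $\delta|S_\tau|\le1+2\delta\le2$. By Lemma A.1, $\Lambda_\tau(\delta)\le\cosh2<4$. The integrand is always at most $\Lambda(\delta)+1$, and $\Lambda_n(\delta)$ is a $\mathrm P_0$-martingale. The contribution of this event is therefore at most

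$$\mathrm E_0\big[(\Lambda_\tau(\delta)+1)\mathbf 1_{\{\tau<\infty\}}\big]\le5\,\mathrm P_0(\delta^2U>1).$$

This proves (6.8).

We now sum over the scales. By Lemma A.2,

$$\sum_{j=1}^L4^j\min(1,16^{-j}U^2)\le2U.$$

Together with (6.7) and (6.8), this yields

$$\sum_{j=1}^L4^j\Delta(2^{-j})\le80J_k\,\mathrm E_0N.\tag{6.9}$$

Note that no factor $L$ appears on the right.

Finally, let the root mark have law $\pi$, and abbreviate $\Lambda^{(j)}=\Lambda(2^{-j})$. On $\mathcal G$, the resulting law has density

$$D=\int R(\theta)\,\pi(d\theta)=\frac1{2L}\sum_{j=1}^L(\Lambda^{(j)}+1)$$

with respect to $\mathrm P_0$. By Bayes' formula, $\mathrm E[h(\Theta)\mid\mathcal G]=F/D$, where

$$F=\int h(\theta)R(\theta)\,\pi(d\theta)=\frac1{2L}\sum_{j=1}^L2^{j-L}(\Lambda^{(j)}-1).$$

The Cauchy–Schwarz inequality gives

$$\frac{F^2}{D}\le\frac{4^{-L}}{2L}\sum_{j=1}^L4^j\,\frac{(\Lambda^{(j)}-1)^2}{\Lambda^{(j)}+1}.$$

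Since $\pi(0)=1/2$, we have $\mathrm E_0N\le2\,\mathrm EN$. Using (6.9), we obtain

$$\mathrm E\big[(F/D)^2\big]=\mathrm E_0\big[F^2/D\big]\le\frac{40\cdot4^{-L}}{L}J_k\,\mathrm E_0N\le J_{k+1}\,\mathrm EN.\qquad\square$$

*Part 4: Testing.* The assumption $2\le T\le\ell/8$ implies $\ell\ge16$ and

$$L\ge\frac{\ell-4}{T-1}-3\ge\frac{3\ell}{8T}\ge3.\tag{6.10}$$

Consider the tree of height $T$ with root mark $\theta=0$ or $\theta=1/2$. By (3.4) and the choice of $L$,

$$v_T(1/2)-v_T(0)=2^{-(L+2)(T-1)-2}\ge4\varepsilon.$$

By (6.1), Markov's inequality and the choice of $b$,

$$\mathrm P_\theta\big(|V-v_T(\theta)|\ge\varepsilon\big)\le1/8.$$

The output of an $\varepsilon$-accurate algorithm is thus at distance less than $2\varepsilon$ from $v_T(\theta)$ with $\mathrm P_\theta$-probability at least $5/8$. Hence the total variation distance between $\mathrm P_0$ and $\mathrm P_{1/2}$ on $\mathcal G$ is at least $1/4$.

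Put $y=J_{T-1}\mathrm E_0N$. By (6.2), Lemma A.1, (6.4) and (6.6),

$$\frac14\le\mathrm E_0\big(1-R(1/2)\big)^+\le\frac12\mathrm E_0|S|+\frac14\mathrm E_0Q\le\frac{\sqrt y}2+\frac y4.$$

It follows that $y\ge(\sqrt2-1)^2>1/6$.

The definition of $L$ gives $L(T-1)\ge\ell-4-3(T-1)$. Therefore

$$\mathrm E_0N\ge\frac16\Big(\frac L{80}\Big)^{T-1}4^{L(T-1)}\ge\frac{\varepsilon^{-2}}{1536}\Big(\frac L{5120}\Big)^{T-1}.$$

Inserting (6.10) gives the asserted bound for $\mathrm E_0N$. This is an average over assignments of signs, so the bound holds for at least one assignment. $\square$

### 6.2. Proofs of Theorem 2.1 and Corollary 2.2

The lower bound in (2.1) is Proposition 3.1. For the upper bound, put

$$A_k(n)=2\cdot7^k\binom{n+2k}{k},\qquad k,n\ge0.$$

We construct $[0,1]$-valued estimators of the value at any state at date $T-1-k$, with mean squared error at most $4^{-n}$ and cost at most $4^nA_k(n)^2$.

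For $k=0$, average $4^n$ terminal payoffs and take the maximum with the current payoff.

Suppose the estimators $\widehat V^{\,j}$, $j\ge0$, have been constructed for some $k$, and put $\widehat V^{-1}=0$. At a state one date earlier, draw a successor $X'$ and form

$$D_j=\widehat V^{\,j}(X')-\widehat V^{\,j-1}(X').$$

Then $\mathrm ED_j^2\le9\cdot4^{-j}$, and one sample of $D_j$ costs at most $3\cdot4^jA_k(j)^2$. Set

$$A=\sum_{j=0}^{n+1}A_k(j),\qquad M_j=\big\lceil12\cdot4^{n-j}A/A_k(j)\big\rceil.$$

Estimate the continuation value by summing, over $j=0,\dots,n+1$, independent averages of $M_j$ copies of $D_j$. The squared bias is at most $4^{-n-1}$. The variance is at most

$$\sum_j 9\cdot4^{-j}/M_j\le\tfrac34\,4^{-n}.$$

Truncate the result at one and take the maximum with the current payoff. The resulting estimator of the value has mean squared error at most $4^{-n}$.

The number inside the ceiling is at least $3$, so $M_j\le16\cdot4^{n-j}A/A_k(j)$. The total cost is thus at most

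$$1+48\cdot4^nA^2\le4^n(7A)^2.$$

Since $\sum_{j\le n+1}\binom{j+2k}{k}\le\binom{n+2k+2}{k+1}$, we have $7A\le A_{k+1}(n)$. This completes the induction.

Take $k=T-1$ and $n=\lceil\ell\rceil+1$. By Chebyshev's inequality the estimator is $\varepsilon$-accurate. Moreover $4^{n+1}\le64\varepsilon^{-2}$ and

$$\binom{n+2k}{k}\le\Big(\frac{e(n+2k)}k\Big)^k\le\Big(\frac{7\ell}T\Big)^{T-1}.$$

This proves Theorem 2.1.

For $0<\beta\le c_0$ and $T=\lfloor\beta\ell\rfloor\ge2$, the lower bound gives

$$n(\varepsilon,T)\ge2^{-11}\,2^{T-1}\varepsilon^{-2}\ge2^{-13}\varepsilon^{-2-\beta}.\tag{6.11}$$

Taking $\beta=c_0$ proves Corollary 2.2(ii). By monotonicity in $T$, (6.11) also gives the necessity in (i). If $T=o(\ell)$, then $T\log(49\ell/T)=o(\ell)$. Sufficiency therefore follows from the upper bound, together with the lower bound for $T=2$. $\square$

### 6.3. Proof of Theorem 2.4

For a small $\varepsilon'>0$, use the tree of Proposition 3.1 at accuracy $\varepsilon'$, with $T=\lfloor c_0\log_2(1/\varepsilon')\rfloor$. Let $b=2^m$ be the smallest admissible power of two. Both $T$ and $m$ are $O(\log(1/\varepsilon'))$. As in (6.11), approximating $V$ to accuracy $\varepsilon'$ requires

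$$2^{-13}(\varepsilon')^{-2-c_0}\tag{6.12}$$

leaves. In both constructions below, one payoff evaluation can be answered by reading at most one leaf.

*Part 1: One Brownian motion.* Take $\varepsilon'=2\varepsilon$. For small $\rho>0$, put

$$t_k-t_{k-1}=\rho^{2k-1},\qquad d_k(x)=1+\big(\lfloor x/\rho^k\rfloor\bmod b\big).$$

Use the constant payoffs of the tree before date $t_T$. At $t_T$, pay the reward of the leaf $(d_1(W_{t_T}),\dots,d_T(W_{t_T}))$.

Let $I_k=d_k(W_{t_k})$. Given the past up to $t_{k-1}$, the variable $W_{t_k}/\rho^k$ is Gaussian with variance $1/\rho$. As $\rho\to0$, its law modulo $b$ converges in total variation to the uniform law on $[0,b)$, uniformly in the past. Also, $(W_{t_T}-W_{t_k})/\rho^k$ has variance at most $2\rho$. Consequently $d_k(W_{t_T})=I_k$ for all $k$ with probability tending to one.

Replacing the terminal payoff by the reward of the leaf $(I_1,\dots,I_T)$ therefore changes the value by $o(1)$. The conditional law of each $I_k$ is asymptotically uniform, so backward induction shows that the new value is $V+o(1)$. Both errors are uniform in the signs.

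Choose $\rho$ so that their sum is at most $\varepsilon$. An $\varepsilon$-accurate algorithm for the Brownian problem is then $2\varepsilon$-accurate for $V$, and (6.12) proves (i).

*Part 2: Smooth data.* Take $\varepsilon'=\varepsilon\ell^{B}$, where $B$ depends only on $s$ and is fixed below. Let $d=mT=O(\ell^2)$, and divide the coordinates into $T$ blocks of size $m$.

Fix a nonzero smooth function $\eta\ge0$ supported in $(-1/6,1/6)$. For coordinates in block $k$, set

$$\sigma_i(t)=\kappa T^{-s}\eta(Tt-k+1/2).$$

A sufficiently small $\kappa=\kappa(s)>0$ gives the required derivative bounds. Block $k$ moves only between the dates $(k-1)/T$ and $k/T$, and the whole process is constant within distance $1/(3T)$ of each date. After a block has moved, its coordinates are independent centered Gaussians. Their common standard deviation $\varsigma$ is a fixed multiple of $T^{-s-1/2}$. Their signs encode $I_k\in\{1,\dots,2^m\}$.

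Let $\psi$ be smooth and even with values in $[0,1]$, equal to zero on $[-1/2,1/2]$ and to one outside $(-1,1)$. Put

$$\Psi_k(x)=\prod_{i\in\text{block }k}\psi(2d\,x_i/\varsigma),\qquad q=\mathrm E\Psi_k(X_1).$$

Then $q^T\ge(1-1/(2d))^d\ge1/2$.

Let $g_k(x)$ be the product of $q^{T-k}\Psi_1(x)\cdots\Psi_k(x)$ and the tree payoff at the node encoded by the signs of the first $k$ blocks. This function is smooth, because it vanishes near every hyperplane across which the encoded node changes. Finally, put

$$G(t,x)=\ell^{-B}q^{-T}\sum_{k=0}^T\chi(Tt-k)\,g_k(x),$$

where $\chi$ is smooth and supported in $(-1/3,1/3)$, with $0\le\chi\le\chi(0)=1$.

The sum of the sup norms of all derivatives of $\ell^{B}G$ up to order $s$ is bounded by a power of $d$ whose exponent depends only on $s$. We can therefore fix $B$ so that $G$ is admissible for all small $\varepsilon$.

The payoff vanishes outside the intervals on which $X$ is constant, and on the $k$th such interval it is largest at $t=k/T$. The American value thus equals the Bermudan value for the dates $k/T$. Signs and absolute values of centered Gaussians are independent, so backward induction gives the value at date $k/T$ as

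$$\ell^{-B}q^{-k}\,\Psi_1\cdots\Psi_k\,V_{(I_1,\dots,I_k)}.$$

At time zero it is exactly $\ell^{-B}V$. An $\varepsilon$-accurate algorithm is therefore $\varepsilon'$-accurate for $V$. For small $\varepsilon$, (6.12) exceeds $\varepsilon^{-2-c_0/2}$, which proves (ii). $\square$

### 6.4. Proof of Theorem 4.1

Suppose that no simulated path has terminal payoff $1$. This has probability at least $1-Mp\ge1-M\lambda^{-T}$. Call $1/2$ minus a cash flow its *deficit*.

We show by backward induction that, just before the regression at date $t$, the deficits in states $-1,0,1$ are

$$(0,u,v)=\big(0,\ r_{t+1},\ r_{\min(t+2,T)}\big),\tag{6.13}$$

and that the algorithm exercises exactly in state $1$. Formula (6.13) holds at $t=T-1$.

Assume first that the three states have equal sample frequencies. The fitted deficits at $-1,0,1$ are then

$$\frac{2u-v}6,\qquad\frac{u+v}3,\qquad\frac{2u+5v}6.$$

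Since $u=r_t/\lambda$ and $v\ge r_t/\lambda^2$, the last of these is at least

$$\frac{2/\lambda+5/\lambda^2}{6}\,r_t=\frac{172}{169}\,r_t>r_t.$$

The fitted continuation value in state $1$ is thus below $G_t(1)$. The other two fitted deficits are at most $1/6$, so the corresponding fitted values exceed $1/8$. The algorithm exercises exactly in state $1$. Since states $0$ and $1$ are interchanged, (6.13) holds at date $t-1$.

The pair $(u,v)/r_t$ takes only two values, and the fit depends continuously on the frequencies. The same strict inequalities therefore hold whenever all frequencies are within some absolute constant $\zeta>0$ of $1/3$. The frequencies at later dates are permutations of those at date zero. By Hoeffding's inequality, this condition fails with probability at most $6e^{-2\zeta^2M}$.

The resulting rule stops at date $0$ if $X_0=1$, at date $1$ if $X_0=0$, and at date $T$ otherwise. Its expected loss is

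$$\frac{r_0+r_1}3=\frac{25}{156}>\frac17.\qquad\square$$

## Appendix

**Lemma A.1.** *Let $|m_i|\le1$, $S=\sum_i m_i$, $Q=\sum_i m_i^2$ and $R(\theta)=\prod_i(1+\theta m_i)$. For $0<\delta\le1/2$,*

$$1-\delta^2Q\le\frac{R(\delta)+R(-\delta)}2\le\cosh(\delta S),\qquad R(\delta)\ge1+\delta S-\delta^2Q.$$

*Proof.* The upper bound follows from $1+x\le e^x$. The arithmetic mean of $R(\pm\delta)$ is at least their geometric mean, and

$$\prod_i(1-\delta^2m_i^2)^{1/2}\ge\prod_i(1-\delta^2m_i^2)\ge1-\delta^2Q.$$

Finally, $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. Hence $R(\delta)\ge e^{\delta S-\delta^2Q}\ge1+\delta S-\delta^2Q$. $\square$

**Lemma A.2.** *For $U\ge0$,*

$$\sum_{j\in\mathbb Z}4^j\min(1,16^{-j}U^2)\le2U.$$

*Proof.* Assume $U>0$ and put $x_j=4^{-j}U$. The sum equals $U\sum_j\min(x_j,1/x_j)$. Let $x$ be the unique $x_j$ in $(1/4,1]$. Summing two geometric series gives

$$\tfrac43\Big(x+\frac1{4x}\Big)U\le\tfrac53U.\qquad\square$$
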